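\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\zt}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
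\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Affine supersymmetric pairs and signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mudrov and Stukopin on Satake diagrams of non-twisted affine general linear and orthosymplectic Lie superalgebras. A diagram acts on the weights of the natural module by a signed permutation. The classification, the proper spherical subalgebras and their matrix invariants are all read off this permutation. We also correct the invariant of one diagram for $\gl(2|2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note revisits the paper \cite{MS} of Mudrov and Stukopin, which carries the spherical pairs of \cite{AMS1,AMS2} over to a non-twisted affine Lie superalgebra $\hat\g$. Here $\g$ is general linear or orthosymplectic, in any polarization. A decorated Dynkin diagram defines a family of subalgebras $\kk\subset\hat\g$ by generators, and the problem is to decide whether they are smaller than $\hat\g$. A few local selection rules discard diagrams for which they are not, and the survivors are called Satake diagrams. The main theorem of \cite{MS} classifies them and states that each yields proper spherical subalgebras, some of which have a matrix invariant.

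The invariants are classical counterparts of the K-matrices of quantum symmetric pairs \cite{Let,K}. In the even theory, the diagrams that need not come from an involution of the algebra go back to Heck \cite{He}, and their subalgebras were studied by Regelskis and Vlaar \cite{RV1,RV2}. Symmetric superspaces were classified by Serganova \cite{Ser}. Shen and Wang \cite{SW} quantized a class of supersymmetric pairs with even black roots.

The proof in \cite{MS}, the only one known to us, starts from the finite dimensional classification of \cite{AMS2}. It tabulates invariants for the possible ends of a diagram, extends them by induction on the rank, and matches the eigenvalues coming from the two ends. Diagrams with overlapping ends or flipped tails need further calculations.

We use neither the finite dimensional classification nor tables or gluing. The root involution of a diagram induces a signed permutation of the basic weights. Apart from two small diagrams, the selection rules then say that a certain sign is constant. We evaluate at the loop parameter $1$ and lift the permutation to an involution of $\g$, which fixes $\kk$ by construction. This covers all orthosymplectic diagrams except one series. That series is handled by two anticommuting involutions $J$ and $H$, and its invariant is $(1+J)H$.

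Several ingredients are borrowed. Lifting a root involution to the algebra is the classical way to construct symmetric pairs, cf.\ \cite{K,SW}. Its action on basic weights appears in finite type in \cite{AMS2}. Our sign condition rephrases the alternation rule of \cite[\S4.3]{MS}. The permutation invariant on $V_z\otimes V_{-z}$, the odd invariant for $\gl(1|1)$, and the idea of combining a square-zero invariant with a Cartan term are also from \cite{MS}. The operators $J,H$ generate one member of a dual pair in the sense of Howe \cite{Ho}.

One assertion of \cite{MS} needs a correction. For a certain diagram of $\gl(2|2)$ there is no invariant on a single evaluation module, twisted or not (Remark \ref{correction}). We construct one on its tensor cube.

Section \ref{Sec_basic} fixes notation. Section \ref{Sec_DDD} contains the definitions, the theorem, and a criterion for its validity. General linear diagrams are treated in Section \ref{Sec_GL} and orthosymplectic ones in Sections \ref{Sec_OSP} and \ref{Sec_stable}. The proofs rely only on textbook facts \cite{Bou,Mus}.

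\section{Affine matrix Lie superalgebras}
\label{Sec_basic}

Let $V$ be the natural $\g$-module, of dimension $N$, with a homogeneous basis $v_i$. We write $|i|$ for the parity of $v_i$, $\zt_i\in\h^*$ for its weight, and $E_{ij}$ for the matrix units. The parities of positive indices are arbitrary, which accounts for all polarizations. The inner product is $(\zt_i,\zt_j)=(-1)^{|i|}\dt_{ij}$ for $i,j>0$, and the null root $\dt$ is orthogonal to everything.

\subsection{Dynkin diagrams}

For general linear $\g$ the indices are $1,\ldots,N$, with $N\geqslant2$. The set $\hat\Pi$ of simple roots consists of $\al_i=\zt_i-\zt_{i+1}$, $0<i<N$, and $\al_0=\dt+\zt_N-\zt_1$.

For orthosymplectic $\g$ the indices are $\pm1,\ldots,\pm n$, and also $0$ if $N$ is odd. Here $\zt_{-i}=-\zt_i$, $|{-i}|=|i|$ and $|0|=0$. The algebra preserves the form whose non-zero values on the basis are
$$
\langle v_i,v_{-i}\rangle=1,\qquad \langle v_{-i},v_i\rangle=(-1)^{|i|},\qquad i\geqslant0 .
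$$
We leave out $\so(N)$ with $N\leqslant4$, which is either not simple or isomorphic to $\spp(2)$. The simple roots are $\al_i=\zt_i-\zt_{i+1}$, $0<i<n$, and
$$
\al_0=\begin{cases}\dt-2\zt_1,&|1|=1,\\ \dt-\zt_1-\zt_2,&|1|=0,\end{cases}
\qquad
\al_n=\begin{cases}\zt_n,&N=2n+1,\\ 2\zt_n,&N=2n,\ |n|=1,\\ \zt_{n-1}+\zt_n,&N=2n,\ |n|=0.\end{cases}
$$
In the last line of each formula, the tail $\{\al_0,\al_1\}$, respectively $\{\al_{n-1},\al_n\}$, is called a \emph{fork}. Its two nodes are exchanged by the \emph{flip} $\zt_1\mapsto\dt-\zt_1$, respectively $\zt_n\mapsto-\zt_n$.

Two nodes are \emph{linked} if they are not orthogonal. As in \cite{MS}, decorations are considered up to automorphisms of the Dynkin diagram. For $\so(8)$ these include triality, which replaces $V$ with a half-spin module.

\subsection{Evaluation representations}

By $\hat\g$ we mean the subalgebra of the centrally extended loop algebra of $\g$ generated by the Cartan subalgebra $\hat\h$ and by $e_\al,f_\al$, $\al\in\hat\Pi$. It is graded by $\Z\hat\Pi$, and the loop variable $t$ has degree $\dt$. The generators satisfy
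\begin{equation}\label{Chev}
[e_\al,f_\bt]=\dt_{\al\bt}h_\al,\qquad [h_\al,e_\bt]=(\al,\bt)e_\bt,\qquad [h_\al,f_\bt]=-(\al,\bt)f_\bt .
\end{equation}
We extend $\al\mapsto h_\al$ by linearity. For a root $\mu\notin\Z\dt$, the root vectors $e_\mu,f_\mu$ of weights $\pm\mu$ are unique up to scalars. They are paired non-trivially by the invariant form, and their bracket is a non-zero multiple of $h_\mu$.

Setting $t=z\in\C^\times$ gives a representation $\rho_z$ on $V$, denoted by $V_z$. Put $\rho=\rho_1$, and write $\bar\mu\in\h^*$ for $\mu$ modulo $\dt$. Then $\rho(h_\mu)=h_{\bar\mu}$, and $\rho(e_\mu)$ is a root vector of $\g$ of weight $\bar\mu$.

Let $\chi$ be a character of the lattice spanned by $\dt$ and the $\zt_i$. Its values on $\hat\Pi$ can be prescribed arbitrarily. It acts on $\hat\g$ as an automorphism, multiplying vectors of weight $\mu$ by $\chi(\mu)$, and
\begin{equation}\label{twist}
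\rho_z(\chi\cdot x)=D_\chi\,\rho_{\chi(\dt)z}(x)\,D_\chi^{-1},\qquad D_\chi=\sum_i\chi(\zt_i)E_{ii}.
\end{equation}

\section{Spherical subalgebras and Satake diagrams}
\label{Sec_DDD}

\subsection{Spherical data}

The definitions follow \cite[\S3]{MS}. Split $\hat\Pi$ into black nodes $\hat\Pi_\bullet$ and white nodes $\hat\Pi_\circ\ne\varnothing$. Let $\lv$ be generated by $e_\al,f_\al$ with black $\al$, and let $d$ be the sum of the coefficients of the white roots in $\dt$.

For white $\al$, the $\lv$-module $V^+_\al$ generated by $e_\al$ is the sum of the root spaces with roots in $\al+\Z\hat\Pi_\bullet$. Given a permutation $\tau$ of $\hat\Pi_\circ$, let $\tilde\al$ be the highest weight of $V^+_{\tau(\al)}$.

\begin{definition}
The pair $(\hat\Pi_\bullet,\tau)$ is a decorated diagram if $\tilde\mu$ has the parity of $\mu$ and
\begin{equation}\label{DDD}
(\mu+\tilde\mu,\al)=0,\qquad(\mu+\tilde\mu,\nu-\tilde\nu)=0
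\end{equation}
for all white $\mu,\nu$ and black $\al$.
\end{definition}

The regularity assumption on $\lv$ made in \cite{MS} will not be needed. Define an invertible operator $\theta$ on $\C\hat\Pi$ by $\theta\al=\al$ for black $\al$ and $\theta\al=-\tilde\al$ for white $\al$. Then (\ref{DDD}) reads $(\mu-\theta\mu,\nu+\theta\nu)=0$ for all $\mu,\nu\in\C\hat\Pi$. The symmetric and skew parts of this identity say that $\theta$ is an isometry and is self-adjoint. Thus (\ref{DDD}) is equivalent to the condition
\begin{equation}\label{isometry}
\theta\mbox{ is an isometry, and the image of }\theta^2-1\mbox{ is orthogonal to all roots.}
\end{equation}

The subalgebra $\kk$ is generated by $\lv$ and the elements
$$
y_\al=h_\al-h_{\tilde\al}=h_{\al+\theta\al},\qquad x_\al=e_\al+c_\al f_{\tilde\al}+\grave c_\al h_\al,\qquad\al\in\hat\Pi_\circ .
$$
Here $c_\al\in\C^\times$, and $\grave c_\al\in\C$ must vanish unless $\al$ is even, $\tau$-fixed and orthogonal to $\hat\Pi_\bullet$. If all $\grave c_\al$ vanish, $\kk$ is called \emph{toric}.

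\begin{propn}\label{spherical}
The subalgebra $\kk$ is spherical: $\hat\g=\kk+\bb_\pm$ for both standard Borel subalgebras $\bb_\pm$.
\end{propn}
\begin{proof}
Put $x_\al=e_\al$ for black $\al$. A Lie monomial in the $x_\al$ equals the same monomial in the $e_\al$ plus terms of smaller height. Induction on the height gives $\hat\g=\kk+\bb_-$.

The vector $e_{\tilde\al}$ is obtained from $e_{\tau(\al)}$ by operators $\ad\,e_\bt$ with black $\bt$. By invariance of the form, the same operators in the reverse order take $f_{\tilde\al}$ to a non-zero multiple of $f_{\tau(\al)}$. Applying them to $x_\al$, we find an element of $f_{\tau(\al)}+\bb_+$ in $\kk$. Now the same induction gives $\hat\g=\kk+\bb_+$.
\end{proof}

\subsection{Selection rules}

For a $\tau$-fixed white node $\bt$, let $\Sg(\bt)$ consist of $\bt$ and the connected components of $\hat\Pi_\bullet$ linked to it. Even nodes are drawn as circles and odd nodes as squares. We call $\bt$ a \emph{defect} if $\Sg(\bt)$ is one of the diagrams
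$$
\overset{\bt}{\square}\,,\qquad\qquad \bullet-\overset{\bt}{\circ}\,,\qquad\qquad \overset{\al}{\bullet}-\overset{\bt}{\square}-\overset{\gm}{\bullet}
$$
of types $\spl(1|1)$, $\spl(3)$ and $\spl(2|2)$, respectively. The selection rules \cite[\S3.2]{MS} forbid the following configurations.\footnote{They also forbid the analogue of (S2) with an isotropic black node $\al$. That is already excluded by (\ref{DDD}), because then $(\bt+\tilde\bt,\al)=2(\bt,\al)\ne0$.}
\begin{itemize}
\item[(S1)] A defect of the first type that is linked to another node.
\item[(S2)] A defect of the second type.
\item[(S3)] A defect of the third type, provided that one of the following holds:
\begin{itemize}
\item[(a)] $\gm$ is linked to a $\tau$-fixed white node $\sigma$ with $\al\notin\Sg(\sigma)$;
\item[(b)] $\gm$ is linked to a white fork whose nodes are exchanged by $\tau$;
\item[(c)] $\gm$ belongs to a fork whose other node is white.
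\end{itemize}
\end{itemize}
A decorated diagram without these configurations is a \emph{Satake diagram}. In particular, a diagram without defects is Satake. The necessity of the rules for $\kk$ to be proper goes back to \cite{AMS1,AMS2}, and we do not use it.

Defects are detected by a sign. A \emph{small block} is either a singleton $\{i\}$, or a pair $\{i,i+1\}$ with $|i|=|i+1|$ and black $\al_i$. Its \emph{sign} is $(-1)^{|i|}$ for a singleton and $-(-1)^{|i|}$ for a pair. Suppose that $\bt$ joins two consecutive small blocks, and that $\Sg(\bt)$ consists of $\bt$ and their black nodes. Looking at the sizes $(1,1)$, $(1,2)$ and $(2,2)$, we see that
\begin{equation}\label{sign}
\bt\mbox{ is a defect}\quad\Longleftrightarrow\quad\mbox{the two blocks have opposite signs.}
\end{equation}

\subsection{Proper subalgebras and matrix invariants}

We call $\kk$ \emph{proper} if it does not contain all the $e_\al,f_\al$. A \emph{matrix invariant} of $\kk$ on a $\hat\g$-module is an endomorphism, or a non-degenerate bilinear form, that is invariant under $\kk$ but not under all the $e_\al,f_\al$. Its existence implies that $\kk$ is proper. Bilinear forms correspond to the twisted invariants of \cite{MS}, and they will occur only for general linear $\g$.

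\begin{thm}\label{main}
The Satake diagrams are those described in Propositions \ref{GL}, \ref{flipped} and \ref{stable}. For each of them, the vectors $f_{\tilde\al}$ can be normalized so that the following holds whenever $c_{\tau(\al)}=c_\al$ for all $\al\in\hat\Pi_\circ$.
\begin{itemize}
\item[i)] The toric subalgebra $\kk$ is spherical and proper.
\item[ii)] For suitable $\grave c_\al$, the subalgebra $\kk$ has a matrix invariant. One can take all $\grave c_\al=0$, except for the waif diagrams of Section \ref{Sec_waif}.
\end{itemize}
The invariant lives on $V_z\otimes V_{-z}$ if $\rho(\lv)=[\g,\g]$, on $V_z^{\otimes3}$ for the exceptional diagram of $\gl(2|2)$, and on $V_z$ in all other cases, for a suitable $z$.
\end{thm}

This is the main result of \cite{MS}, with the family of parameters specified as in \cite[Theorem 4.7]{AMS2}. The theorem does not describe all parameters for which $\kk$ is proper. For some $\tau\ne\id$, the explicit matrices in \cite{MS} allow one more free parameter, which we do not track.

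Sphericity is Proposition \ref{spherical}. A character $\chi$ trivial on $\hat\Pi_\bullet$ takes $\kk$ to the subalgebra with parameters $c_\al\chi(\al)^{-1}\chi(\tau(\al))^{-1}$ and $\grave c_\al\chi(\al)^{-1}$. Any two $\tau$-invariant vectors $(c_\al)$ are related in this way. By (\ref{twist}), \emph{it is enough to prove each of i) and ii) for one such vector}. We take $c_\al=1$ unless stated otherwise.

\begin{lemma}\label{lift}
Suppose that $\theta$ is induced modulo $\dt$ by an involutive isometry $\bar\theta$ of $\h^*$. Then i) and ii) hold, with toric $\kk$, in each of the following cases.
\begin{itemize}
\item[a)] $\bar\theta$ fixes all roots of $\g$.
\item[b)] There is an involutive automorphism $\phi$ of $\g$ that is identical on $\rho(\lv)$ and satisfies $\phi(h_\mu)=h_{\bar\theta\mu}$ for $\mu\in\h^*$. Moreover, its fixed subalgebra is the stabilizer of an endomorphism of $V$ or of a non-degenerate form on $V$.
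\end{itemize}
\end{lemma}
\begin{proof}
Note that $\rho(f_{\tilde\al})$ spans the root space of weight $\bar\theta\bar\al$.

a) Normalize $\rho(f_{\tilde\al})=-\rho(e_\al)$, so that $\rho(x_\al)=0$. If $d>1$, let $\chi$ be $1$ on black nodes and a primitive $d$-th root of unity on white nodes, the same for all. Then $\chi(\dt)=1$. By (\ref{twist}), $D_\chi$ commutes with $\rho(\lv+\hat\h)\supset\rho(\kk)$, but not with $\rho(e_\al)$ for white $\al$.

If $d=1$, there is a single white node $\al$. Every root of $\g$ is then congruent modulo $\dt$ to a root of $\lv$, so $\rho(\lv)=[\g,\g]$. Let $\chi$ be $1$ on black nodes and $-1$ on $\al$. By (\ref{twist}), $\rho_{-1}$ is equivalent to $\rho\circ\chi$. Hence on $V_1\otimes V_{-1}$ the algebra $\lv+\hat\h$ acts symmetrically, $x_\al$ acts by zero, and $e_\al$ acts by $\rho(e_\al)\otimes1-1\otimes\rho(e_\al)$. The graded permutation of the factors is a matrix invariant.

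b) Normalize $\rho(f_{\tilde\al})=\phi(\rho(e_\al))$. Then $\phi$ fixes $\rho(x_\al)$ and $\rho(y_\al)$, hence all of $\rho(\kk)$. By a), we may assume that $\bar\theta$ moves a root. Then $\phi$ does not fix all the $\rho(e_\al)$, so the endomorphism or form is a matrix invariant.
\end{proof}

\section{General linear affine Satake diagrams}
\label{Sec_GL}

\subsection{Classification}

View the indices as the vertices of a cycle $\Z_N$, and the node $\al_i$ as the edge from $i$ to $i+1$. Removing the white edges cuts the cycle into arcs, which we call \emph{blocks}.

\begin{propn}\label{GL}
The decorated diagrams are as follows, with $\theta$ induced by the indicated $\bar\theta$.
\begin{itemize}
\item[(A1)] $\tau$ is induced by a reflection $s$ of the cycle that permutes the blocks. Every block moved by $s$ is a singleton $\{i\}$ with $|s(i)|=|i|$. Here $\bar\theta\zt_i=\zt_{\pi(i)}$, where $\pi=s$ on these singletons and $\pi=\id$ elsewhere.
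\item[(A2)] $N=2m\geqslant4$, all nodes are white, $\tau$ is the half-turn, and $|i+m|=|i|$. Here $\bar\theta\zt_i=-\zt_{\pi(i)}$ with $\pi(i)=i+m$.
\item[(A3)] $\tau=\id$, there are at least two blocks, and all of them are small. Here $\bar\theta\zt_i=-\zt_{\pi(i)}$, where $\pi$ reverses each block.
\end{itemize}
All diagrams (A1) and (A2) are Satake. A diagram (A3) is Satake if and only if either all blocks have the same sign, or there are just two blocks, of equal size and opposite parities.
\end{propn}
The last possibility gives one diagram for $\gl(1|1)$ and one for $\gl(2|2)$. We call them \emph{exceptional}.

\begin{proof}
Let $w$ reverse each block, and let it act on $\h^*$ by permuting the $\zt_i$. For white $\al$, the highest weight of $V_\al^+$ is $w\bar\al$ modulo $\dt$.\footnote{For $\gl(1|1)$ with a black node the highest weight is $\dt$, of the wrong parity, so literally there is no decorated diagram. In \cite[\S5.2.1]{MS} one takes $\tilde\al=2\dt-\al$, with $f_{\tilde\al}$ in the ambient loop algebra. The invariant of Lemma \ref{lift} a) serves under this convention too.} Extend $\tau$ to the black nodes as $-w$, which reverses each black component. Then $\theta=-w\tau$ modulo $\dt$.

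For $N=2$ every diagram falls under (A1) or (A3), so let $N\geqslant3$. Two distinct roots $\bar\al_i,\bar\al_j$ are non-orthogonal exactly when they are adjacent in the cycle, and the same is true of $w\bar\al_i,w\bar\al_j$. Since $\theta$ is an isometry, $\tau$ is induced by a reflection $s$ or a rotation $r$ of the cycle. Thus $\theta$ is induced by
$$
\zt_i\mapsto\zt_{ws(i)}\qquad\mbox{or}\qquad\zt_i\mapsto-\zt_{wr(i)} .
$$
The permutation $\pi=ws$ or $wr$ preserves parities, because $(\zt_i-\zt_j,\zt_i-\zt_k)=(-1)^{|i|}$ for distinct $i,j,k$.

As $\tau$ reverses each black component, a reflection gives (A1) and $r=\id$ gives (A3). A rotation $r\ne\id$ preserves no proper arc, so all nodes are white. By (\ref{isometry}), $r^2\bar\al_i-\bar\al_i$ is then a multiple of $\sum_j(-1)^{|j|}\zt_j$. Its coefficients sum to zero over each parity, so it vanishes. Hence $r^2=\id$, which is (A2). Conversely, each listed $\bar\theta$ is an involutive isometry preserving parities, so each listed diagram is decorated.

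In (A1), a $\tau$-fixed white node is either the only white node or an even node between two singletons. In (A2) there is no such node. So these diagrams have no defects.

In (A3) we apply (\ref{sign}). A defect between a singleton and a pair is forbidden by (S2). A defect between two singletons is forbidden by (S1) unless $N=2$. A defect between two pairs is forbidden by (S3a), with $\sigma$ the next white node, unless $N=4$. The two exceptional diagrams obey the rules.
\end{proof}

\subsection{Adjoint and twisted invariants}

For (A1), let $\phi$ be conjugation by the permutation matrix $Kv_i=v_{\pi(i)}$. It is an involution, and it fixes $\rho(\lv)$ because $\pi$ is identical on every block with a black node. Lemma \ref{lift} b) applies.

For (A2), define a form $\omega$ by $\omega(v_i,v_{i+m})=1$ and $\omega(v_{i+m},v_i)=(-1)^{|i|}$, $1\leqslant i\leqslant m$, and put $\ve=1$. For (A3) with a common sign $\ve$, put $\omega(v_i,v_i)=1$ on singletons and $\omega(v_i,v_{i+1})=-\omega(v_{i+1},v_i)=1$ on pairs. All other values are zero. In both cases
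$$
\omega(u,v)=\ve(-1)^{|u||v|}\omega(v,u).
$$
Therefore the automorphism $\phi$ of $\g$ defined by
$$
\omega(xu,v)+(-1)^{|x||u|}\omega(u,\phi(x)v)=0
$$
is involutive. It sends $E_{ii}$ to $-E_{\pi(i)\pi(i)}$, and its fixed subalgebra is the stabilizer of $\omega$. This contains $\rho(\lv)$, because $\spl(2)$ preserves the skew form on a plane. Lemma \ref{lift} b) applies again.

\subsection{Exceptional diagrams}

Here $y_\al\in\lv$, since $\tau=\id$. For $\gl(1|1)$, normalize both $\rho(x_\al)$ to be multiples of $E_{12}+E_{21}$. The odd matrix $E_{12}-E_{21}$ supercommutes with them but not with $E_{12}$.

For $\gl(2|2)$, number the indices so that the blocks are $\{1,2\}$ and $\{3,4\}$. For a $2\times2$ matrix $A$ with adjugate $A^\vee$, put
$$
\Gamma(A)=\begin{pmatrix}0&A\\A^\vee&0\end{pmatrix},\qquad\mbox{so that}\quad\Gamma(A)^2=\det A .
$$
These matrices form a four-dimensional $\lv$-module with the invariant quadratic form $\det A$. Choose a basis $\Gamma_a$ of it with $[\Gamma_a,\Gamma_b]=2\dt_{ab}$. Normalize both $\rho(x_\al)$ to be multiples of $\Gamma(E_{21})=E_{23}-E_{41}$.

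On $V_1^{\otimes3}$, with superscripts marking the tensor factors, put
$$
K=\sum_{a=1}^4\bigl(\Gamma_a^{(1)}-\Gamma_a^{(2)}\bigr)\bigl(\Gamma_a^{(2)}-\Gamma_a^{(3)}\bigr).
$$
This operator is $\lv$-invariant. Each factor anticommutes with $\Gamma_b^{(1)}+\Gamma_b^{(2)}+\Gamma_b^{(3)}$, so $K$ is $\kk$-invariant.

For odd $x\in\g$, the component of $[x^{(1)}+x^{(2)}+x^{(3)},K]$ that is even in the first and third factors equals
$$
\sum_a\bigl([x,\Gamma_a]^{(1)}-[x,\Gamma_a]^{(3)}\bigr)\Gamma_a^{(2)} .
$$
It vanishes only if all $[x,\Gamma_a]$ are scalars. This fails for $x=E_{23}$, since $[E_{23},\Gamma(E_{12})]=-E_{22}-E_{33}$. Hence $K$ is a matrix invariant, and Theorem \ref{main} is proved for general linear $\g$.

\begin{remark}\label{correction}
For this diagram and any $c_\al$ and $z$, the algebra $\rho_z(\kk)$ contains all $\Gamma(A)$ after a diagonal conjugation. They generate $\End(V)$ as an associative algebra, so only scalar endomorphisms of $V_z$ are invariant. Also $\rho_z(\kk)$ contains $[\Gamma_a,\Gamma_a]=2$, so it preserves no non-zero bilinear form. Thus the twisted invariant proposed for this diagram in \cite[\S5.3]{MS} has to be replaced. This agrees with \cite{AM}, where skew blocks of opposite parities are shown to be incompatible in the twisted reflection equation.
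\end{remark}

\section{Orthosymplectic affine Satake diagrams}
\label{Sec_OSP}

\subsection{Action on basic weights}

\begin{lemma}\label{normal}
Up to automorphisms of the Dynkin diagram, the decorated diagrams correspond to the operators $\theta$ of the following two forms. In both, $\theta\dt=-\dt$, the permutation $\pi$ preserves parities, and the black nodes are the simple roots fixed by $\theta$.
\begin{itemize}
\item[(O1)] $N=2n$ and $\theta\zt_i=\zt_{\pi(i)}-\frac12\dt$ for $1\leqslant i\leqslant n$. Here $\pi$ is identical on an interval symmetric about $\frac{n+1}2$, possibly empty, and $\pi(i)=n+1-i$ outside it.
\item[(O2)] The set $\{1,\ldots,n\}$ is split into consecutive intervals $L,M,R$, possibly empty, and $M$ is split into small blocks, each reversed by $\pi$. Furthermore,
$$
\theta\zt_i=\zt_i-\dt\quad(i\in L),\qquad\theta\zt_i=-\zt_{\pi(i)}\quad(i\in M),\qquad\theta\zt_i=\zt_i\quad(i\in R).
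$$
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: $\theta$ is an involution.} Let $p$ be the linear function on $\C\hat\Pi=\h^*\oplus\C\dt$ equal to $0$ on black nodes and to $1/d$ on white nodes. Then $p(\dt)=1$ and $p\circ\theta=-p$. The isometry $\theta$ preserves the radical $\C\dt$, so $\theta\dt=-\dt$. By (\ref{isometry}), $\theta^2-1$ takes values in $\C\dt\cap\ker p=0$. Let $\bar\theta$ be the induced involutive isometry of $\h^*$.

\emph{Step 2: $\bar\theta$ permutes the roots of $\g$.} For distinct nodes $\al,\bt$, the non-zero vector $\theta\al-\theta\bt$ is not a root. Indeed, if the nodes have the same colour, it has coefficients of both signs. If $\al$ is black and $\bt$ is white, it equals $\al+\tilde\bt$, and $\tilde\bt$ is a highest weight. Hence suitably scaled root vectors $e'_\al,f'_\al$ of weights $\pm\theta\al$ satisfy (\ref{Chev}), with $h_{\theta\al}$ in place of $h_\al$. They have the parity of $\al$.

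A root vector of $\g$ of positive weight $\mu$ is a Lie monomial in the $e_\al$. Since $\g$ is contragredient, some product of operators $\ad f_\al$ takes it to a non-zero multiple of a simple root vector. This computation uses only (\ref{Chev}), so the same monomial in the $e'_\al$ is non-zero. Thus $\bar\theta\mu$ is a root.

\emph{Step 3: $\bar\theta$ is a signed permutation of the $\zt_i$.} Suppose that $V$ has odd vectors. The roots of square $-4$ are $\pm2\zt_j$ with $|j|=1$, so $\bar\theta$ permutes these $\pm\zt_j$. It therefore preserves their orthogonal complement. It also permutes the isotropic roots, whose projections to that complement are the $\pm\zt_i$ with $|i|=0$, $i>0$.

If $V$ is purely even, the root system is $B_n$ or $D_n$. Its automorphisms are signed permutations, except for $D_4$ \cite[Plates II, IV]{Bou}. The automorphism group of $D_4$ is an extension of $S_3$ by the Weyl group, and the signed permutations form the preimage of a subgroup of order two. So an involution becomes a signed permutation after conjugation by triality.

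\emph{Step 4: the two forms.} We now have
$$
\theta\zt_i=\eta_i\zt_{\pi(i)}-k_i\dt,\qquad\eta_i=\pm1,\qquad1\leqslant i\leqslant n,
$$
where $\pi$ is an involution preserving parities. The $\theta$-stable lattice $\Z\hat\Pi$ contains $2\zt_i$ and $\zt_i-\zt_j$, and also $\zt_i$ if $N$ is odd. So either all $k_i$ are integers, or $N$ is even and all $k_i$ lie in $\frac12+\Z$.

Put $p_i=p(\zt_i)$. The function $p$ is non-negative on $\hat\Pi$, and the flips of the forks replace $p_1$ with $1-p_1$ and $p_n$ with $-p_n$. Applying them if necessary, and using $p\circ\theta=-p$, we get
\begin{equation}\label{alcove}
\tfrac12\geqslant p_1\geqslant\ldots\geqslant p_n\geqslant0,\qquad p_i+\eta_ip_{\pi(i)}=k_i .
\end{equation}
Call the level sets of $i\mapsto p_i$ blocks. If $i,j$ lie in one block, then $\zt_i-\zt_j$ is a combination of black roots, so $\theta$ fixes it.

Let the $k_i$ be integers. By (\ref{alcove}), $\pi$ preserves every block. A signed permutation of a block that fixes all $\zt_i-\zt_j$ is either the identity, or $\zt_i\mapsto-\zt_i$ on a singleton, or $\zt_i\leftrightarrow-\zt_{i+1}$ on a pair. In the last two cases $k_i=0$. In the first case $k_i=2p_i$ is $1$ or $0$, and we call the block $L$ or $R$, respectively. This is (O2).

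Let the $k_i$ lie in $\frac12+\Z$. By (\ref{alcove}), $p_i+p_{\pi(i)}=\frac12$, and $\eta_i=-1$ is possible only if $\{p_i,p_{\pi(i)}\}=\{0,\frac12\}$. If $i\ne j$ lie in one block, then $\pi$ preserves $\{i,j\}$. Hence $p_i=\frac14$, $\eta_i=\eta_j=1$, and $\pi(i)=i$. So all blocks with $p_i\ne\frac14$ are singletons, and $\pi$ reverses their order. A minus sign can occur only as $\eta_1=\eta_n=-1$, with $p_n=0$ and $\pi(n)=1\ne n$. Then $\al_n\ne2\zt_n$, since otherwise $\al_n$ would be black and fixed by $\theta$. So the right tail is a fork, and its flip removes the sign. This is (O1).

\emph{Step 5: the converse.} Both formulas define involutive isometries preserving the roots and their parities. They either fix a simple root or send it to a negative root. Modulo the black roots, $-\theta$ is thus an involution with a non-negative integer matrix, that is, a permutation $\tau$ of the white roots. It maps the roots in $\al+\Z\hat\Pi_\bullet$ onto those in $\tau(\al)+\Z\hat\Pi_\bullet$ and reverses their order. Hence $-\theta\al=\tilde\al$, and (\ref{isometry}) holds.
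\end{proof}

\subsection{Flipped tails}

\begin{propn}\label{flipped}
Every diagram (O1) is Satake and satisfies i) and ii) of Theorem \ref{main} with toric $\kk$.
\end{propn}
\begin{proof}
Here $\tau(\al_i)=\al_{n-i}$ on white nodes. If $\al_{n/2}$ is a white node, then it is even and there are no black nodes. So there are no defects. The involution $Kv_{\pm i}=v_{\pm\pi(i)}$ preserves the form. It commutes with $\rho(\lv)$, because the black roots involve only indices fixed by $\pi$. Apply Lemma \ref{lift} b) to conjugation by $K$.
\end{proof}

\section{Orthosymplectic Satake diagrams with stable tails}
\label{Sec_stable}

\subsection{Classification}

Consider a diagram (O2). If $M=\varnothing$, then $\bar\theta=\id$ and Lemma \ref{lift} a) applies. Such a diagram has no defects: for a $\tau$-fixed white node $\bt$, the sum $\bt+\tilde\bt$ is a positive multiple of $\dt$, so $\Sg(\bt)$ is the whole diagram. From now on we may assume $M\ne\varnothing$.

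Let $W^\pm$ be spanned by $v_{\pm i}$, $i\in M$. Put $W=W^+\oplus W^-$, and let $U$ be the span of the other basis vectors. Identify the adjoint module $\g$ with the graded exterior square of $V$. For every node, $\rho(e_\al)$ is a multiple of a wedge of two basis vectors. If both lie in $U$, the node is black. The other nodes are of three kinds.
\begin{itemize}
\item \emph{Shaft nodes} are the $\al_i$ with $i,i+1\in M$. They are black inside a pair and white between two blocks.
\item \emph{Mixed nodes} have one vector in $W$ and one in $U$. They are white.
\item \emph{End nodes} are $\al_0$ or $\al_n$ when both vectors lie in $W$. They are white.
\end{itemize}
For a white shaft node or an end node $\bt$, the vector $\bt+\theta\bt$ is a combination of the black roots of pairs, so $\tau(\bt)=\bt$. For a mixed node at the right end of $M$, this vector has an extra term $\pm2\zt_k$ with $k\in R\cup\{0\}$. That term lies in the span of the black roots unless $R=\{n\}$ and the right tail is a fork, in which case $\tau$ exchanges the two nodes of the fork. The left end is similar, with $\dt-2\zt_k$ in place of $2\zt_k$.

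\begin{propn}\label{stable}
A diagram (O2) is Satake if and only if all blocks of $M$ have the same sign.
\end{propn}
\begin{proof}
Suppose that the signs agree. By (\ref{sign}), no shaft node is a defect. For a $\tau$-fixed mixed node, $\Sg(\bt)$ contains a whole tail and is of orthosymplectic type. For an end node involving one block, $\Sg(\bt)$ is of type $\spl(2)$ or $\spp(4)$. An end node involving two blocks lies in a fork, whose flip takes $\Sg(\bt)$ to the sub-diagram of a shaft node. So there are no defects.

Suppose that the signs differ, so that some shaft node is a defect. If it is of the first or second type, it violates (S1) or (S2). Otherwise let $\{j-1,j\}$ be the pair to its right, and put $\gm=\al_{j-1}$. If $j=n$ and the right tail is a fork, we are in (S3c). If not, $\sigma=\al_j$ is white and linked to $\gm$. This gives (S3a) when $\tau(\sigma)=\sigma$, and (S3b) otherwise.
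\end{proof}

\subsection{Involutive invariants}

Let $\ve$ be the common sign of the blocks of $M$. Put $s_i=-1$ if $i$ is the second element of a pair, and $s_i=1$ for all other $i\in M$. Define even operators $J$ and $H$, both zero on $U$, by
$$
Jv_i=s_iv_{-\pi(i)},\qquad Jv_{-\pi(i)}=s_iv_i\quad(i\in M),\qquad H|_{W^\pm}=\pm1 .
$$
On $W$ they satisfy
\begin{equation}\label{JH}
J^2=H^2=1,\qquad JH=-HJ,\qquad\langle Ju,v\rangle=\ve\langle u,Jv\rangle .
\end{equation}
The last identity reduces to $u=v_i$, $v=v_{\pi(i)}$. There it reads $s_is_{\pi(i)}(-1)^{|i|}=\ve$, which is the definition of the sign.

The operator $J$ takes a vector of weight $\mu$ in $W$ to a vector of weight $\bar\theta\mu$. Hence $J$ and $H$ commute with $\rho(y_\al)$. They also commute with $\rho(\lv)$. Indeed, a black root vector either acts inside $U$ and kills $W$, or belongs to the $\spl(2)$ of a pair. On a pair, $J$ is the identification of a plane with its dual by a skew form, which is $\spl(2)$-equivariant.

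If $\ve=1$, let $K$ be $J$ on $W$ and the identity on $U$. If $\ve=-1$, $N$ is even, and $\al_0,\al_n$ are both white, let $K$ be $J$ on $W$ and put $Kv_{\pm i}=\pm v_{\pm i}$ for $i\in L\cup R$. In the second case all black nodes lie in pairs. So in both cases $K$ commutes with $\rho(\lv)$, and
$$
K^2=1,\qquad\langle Ku,Kv\rangle=\ve\langle u,v\rangle .
$$
Conjugation by $K$ is therefore an involution of $\g$, and Lemma \ref{lift} b) applies to it.

\subsection{Nilpotent invariants and waif diagrams}
\label{Sec_waif}

In the remaining case $\ve=-1$, and either $N$ is odd or one of $\al_0,\al_n$ is black. Following \cite[\S6.4]{MS}, we call such a diagram \emph{waif} if it has an end node.

By (\ref{JH}), the operators $H$, $J$ and $JH=\frac12[J,H]$ now belong to $\g$. Put
$$
\Nc=(1+J)H=H(1-J)\in\g,\qquad P=\{v\in W:\ Jv=v\}.
$$
Then $\Nc$ has image $P$ and kills $P\oplus U$. Since $V$ is irreducible, the $\rho(e_\al)$ and $\rho(f_\al)$ do not all preserve $P$, and so do not all commute with $\Nc$. On the other hand, $\rho(\lv)$ and $\rho(y_\al)$ commute with $\Nc$. We now choose the $x_\al$, recalling that $\rho(f_{\tilde\al})$ may be any non-zero vector of weight $\bar\theta\bar\al$ in $\g$.

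For a white shaft node, take $\rho(x_\al)=\rho(e_\al)+J\rho(e_\al)J$. It commutes with $J$ and $H$, hence with $\Nc$.

For a mixed node with $\rho(e_\al)=v\wedge u$, $v\in W$, $u\in U$, take $\rho(x_\al)=(v+Jv)\wedge u$. It commutes with $\Nc$, which kills both factors.

For an end node, $\pm\bar\al$ is either $2\zt_i$ with $|i|=1$, or the sum of $\zt_i$ and the neighbouring weight with $|i|=0$. Here $i$ is $1$ or $n$. Since $\ve=-1$, the odd indices in $M$ form singletons and the even ones form pairs. So in either case $\pm\bar\al=\zt_i+\zt_{\pi(i)}$. Thus $\al$ is even and $\theta\al=-\al$. In particular, $\al$ is $\tau$-fixed and orthogonal to $\hat\Pi_\bullet$, so $\grave c_\al\ne0$ is allowed.

Let $J_\al$ and $H_\al$ be the restrictions of $J$ and $H$ to the span of $v_{\pm i},v_{\pm\pi(i)}$, extended by zero on the other basis vectors. They lie in $\g$. The operator $J_\al$ is a sum of non-zero root vectors of weights $\pm\bar\al$, and $H_\al$ is a multiple of $\rho(h_\al)$. Normalize $f_{\tilde\al}$ so that $\rho(e_\al+f_{\tilde\al})$ is a multiple of $J_\al$.

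With these choices and all $\grave c_\al=0$, every generator of $\rho(\kk)$ commutes with $\Nc$ or with $J$, and hence preserves $P$. So the toric subalgebra is proper, which is i). If there is no end node, $\Nc$ is its matrix invariant.

For an end node $\al$ of a waif diagram, take $c_\al=-1$ and choose $\grave c_\al$ so that $\rho(x_\al)$ is a multiple of $H_\al+J_\al H_\al$. This operator is a diagonal block of $\Nc$, so it commutes with $\Nc$. Hence $\Nc$ is a matrix invariant of $\kk$, which is ii). The proof of Theorem \ref{main} is complete. \qed

\end{document}
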